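\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\uH}{\underline{H}}
\newcommand{\ov}{\overline}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\gr}{gr}
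\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Harish-Chandra bimodules over symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every symplectic reflection algebra, every pair of parameters and every symplectic leaf, we classify the irreducible Harish-Chandra bimodules supported on the closure of the leaf, modulo those with smaller support. The answer consists of one linear equation for each reflection in the normalizer of a parabolic subgroup. When a certain cocycle is trivial, we also show that a primitive quotient is generically Morita equivalent to a symplectic reflection algebra of the relative group, and we compute its Goldie rank. Both results rest on a structure theorem for filtered algebras whose associated graded has finite codimension in a maximal order over a Kleinian singularity.
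\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a symplectic vector space and $\Gamma\subset\Sp(V)$ a finite group. The symplectic reflection algebras $H_c=H_c(\Gamma,V)$ of Etingof and Ginzburg \cite{EG} are filtered deformations of $\CC[V]\#\Gamma$. Rational Cherednik algebras are the case $V=\mathfrak h\oplus\mathfrak h^*$. This paper is concerned with Harish-Chandra (HC) bimodules over these algebras \cite{BEG,L1}. The support of such a bimodule is a union of symplectic leaves of $V/\Gamma$. For a leaf $\cL$, let $\HC_\cL(c,c')$ be the category of HC $H_c$-$H_{c'}$-bimodules supported on $\ov\cL$, modulo those supported on $\partial\cL$. Our goal is to find the irreducible objects of all these categories.

For rational Cherednik algebras, Simental did this for the open leaf, and for all leaves in type A \cite{S1,S2}. Losev \cite{L4} treated the open leaf for quantized conical symplectic singularities without slices of type $E_8$, and suggested that general supports should interpolate between that case and the finite dimensional one. For enveloping algebras, see \cite{LO}. Two difficulties arise on a general leaf. There is usually no category $\cO$, and the associated graded of a primitive quotient need not be reduced or normal.

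Let $\uG$ be the parabolic subgroup attached to $\cL$. Write $V=V_0\oplus V_1$, where $V_0=V^{\uG}$ and $V_1$ is its orthogonal complement, and set
\[
\uH_c=H_c(\uG,V_1),\qquad \widetilde\Xi=N_\Gamma(\uG),\qquad \Xi=\widetilde\Xi/\uG .
\]
Losev's restriction functor \cite{L1} attaches to an object of $\HC_\cL(c,c')$ a finite dimensional $\Xi$-equivariant $\uH_c$-$\uH_{c'}$-bimodule. The problem is to decide which bimodules occur.

For each $g\in\widetilde\Xi$ that acts on $V_0$ as a symplectic reflection, we construct a \emph{relative parameter}
\[
k_c(g)\in\bigoplus_M\End(M),
\]
where $M$ runs over the finite dimensional irreducible $\uH_c$-modules. It depends only on the algebra attached to the pointwise stabilizer of $V_0^g$, a parabolic subgroup that contains $\uG$ in corank 1. See Subsection \ref{ss:relative} for the definition.

\begin{theorem}\label{thm:main1}
The irreducible objects of $\HC_\cL(c,c')$ are in natural bijection with the irreducible finite dimensional $\Xi$-equivariant $\uH_c$-$\uH_{c'}$-bimodules $N$ such that
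\begin{equation}\label{eq:main}
k_c(g)\,(g.n)=n\,k_{c'}(g)
\end{equation}
for all $n\in N$ and all $g\in\widetilde\Xi$ that act on $V_0$ as symplectic reflections.
\end{theorem}

For example, let $c=c'$. Let $\Xi_M$ be the stabilizer of $M$, and let $\Xi_M^\circ$ be generated by the reflections for which the $M$-component of $k_c$ is nonzero. Then the irreducible objects lying over $(M,M)$ correspond to the irreducible representations of $\Xi_M/\Xi_M^\circ$. For $\uG=1$ this is the form of the answer in \cite{S1,L4}.

If $\Xi$ has no reflections, then there is no condition at all. This happens for $\mathfrak S_m\subset\mathfrak S_{m+1}$ with $c=r/m$, $c'=r'/m$ in lowest terms. So the restriction $c\pm c'\in\mathbb Z$ stated in \cite[Subsection 6.6]{S1} is not needed in that case.

The next theorem explains the name of $k_c$. By \cite[Theorem 1.3.1]{L1}, primitive ideals with associated variety $\ov\cL$ correspond to $\Xi$-orbits of modules $M$.

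\begin{theorem}\label{thm:main2}
Let $J\subset H_c$ be the primitive ideal attached to $M$. Assume that the projective action of the stabilizer of $M$ in $\widetilde\Xi$ lifts to a linear action $\sigma$ on $M$ extending that of $\uG$. Write the $M$-component of $k_c(g)$ as $\kappa(g)\sigma(g)^{-1}$, and put $H^{rel}=H_\kappa(\Xi_M,V_0)$.
\begin{enumerate}
\item There are a finitely generated torsion-free right $H^{rel}$-module $P$ and an embedding $H_c/J\hookrightarrow\End_{H^{rel}}(P)$ whose cokernel is supported on $\partial\cL$.
\item The quotient ring of $H_c/J$ is $\Mat_r(D)$, where $r=|\Gamma/\uG|\dim M$ and $D$ is the skew field of fractions of the spherical subalgebra of $H^{rel}$. In particular, $J$ has Goldie rank $r$.
\end{enumerate}
\end{theorem}

The assumption holds whenever $H^2(\Xi_M,\CC^\times)=0$, for instance when $\dim\cL=2$. Theorem \ref{thm:main2} is an analogue, for the algebra itself, of the Harish-Chandra series for Cherednik categories $\cO$ in \cite{LSA}. It is also a quantum counterpart of Bonnaf\'e's conjecture on leaves of Calogero-Moser spaces \cite{Bo,BMS}.

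The main new ingredient is a result on noncommutative surfaces.

\begin{theorem}\label{thm:main3}
Let $K\subset\SL_2(\CC)$ be finite and let $W\ne0$ be a finite dimensional $K$-module. Let $A$ be a filtered algebra such that $\gr A$ is a graded subalgebra of finite codimension in $(\End W\otimes\CC[x,y])^K$. Then there are a filtered algebra $A_0$ with $\gr A_0=\CC[x,y]^K$, and a finitely generated torsion-free $A_0$-module $P$ of rank $\dim W$, such that $A$ is a subalgebra of finite codimension in $\End_{A_0}(P)$.
\end{theorem}

One cannot take $P$ free in general, as the differential operators on a cuspidal cubic show \cite{SS}.

Two limitations should be noted. First, the relative parameters are determined by the corank 1 algebras, but we have no closed formula for them. Second, Theorem \ref{thm:main1} is about the subquotients $\HC_\cL$. An irreducible HC bimodule is determined by its image in one of them, and every irreducible object arises in this way if HC bimodules have finite length. Finite length is proved in \cite{L2} for rational Cherednik algebras; see \cite{L3} for a sketch concerning general $\Gamma$. We do not use it.

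The paper is organized as follows. Section \ref{s:prelim} translates the problem into one about vector bundles over a microlocal Weyl algebra. Section \ref{s:red} reduces it to corank 1, following the strategy of \cite[Section 3]{S1} and \cite{L4}. Section \ref{s:surf} proves Theorem \ref{thm:main3}. Section \ref{s:param} attaches a canonical parameter to a bundle in dimension two, and Section \ref{s:proofs} completes the proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{Symplectic reflection algebras.}
We identify $V$ with $V^*$ using the symplectic form $\omega$. For a symplectic reflection $s$, let $\omega_s$ be the form that agrees with $\omega$ on the image of $s-1$ and has radical $V^s$. The algebra $H_c$ is the quotient of $T(V)\#\Gamma$ by the relations
\[
[u,v]=\omega(u,v)+\sum_s c(s)\omega_s(u,v)s .
\]
Let $H_{c,t}$ be its Rees algebra, with $\deg V=\deg t=1$. Modulo $t^2$ it equals $(\CC[V]\#\Gamma)[t]/(t^2)$ for every $c$. Put $Z=\CC[V]^\Gamma$. An $H_c$-$H_{c'}$-bimodule $B$ is HC if it has a filtration such that $\gr B$ is finitely generated over $Z$, and the left and right actions of $Z$ on the Rees bimodule $B_t$ agree modulo $t^2$.

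A $\Xi$-equivariant $\uH_c$-$\uH_{c'}$-bimodule is one with a compatible $\widetilde\Xi$-action that restricts to the adjoint action of $\uG$. The letters $M,M'$ always denote finite dimensional irreducible modules over $\uH_c,\uH_{c'}$. There are finitely many of them \cite[Appendix]{ES}. Hence the irreducible representations of each dimension form finitely many orbits, which has two consequences. Every finite dimensional irreducible representation over an extension of $\CC$ is defined over $\CC$, and a deformation of $M$ over $\CC[[t]]$ is killed by $\Ann M$.

Let $U\subset V_0$ be the set of points with stabilizer $\uG$, so that $\cL=U/\Xi$. Its complement is a union of symplectic subspaces. Those of codimension 2 will be called \emph{walls}. For a wall $F$, let $\Gamma_F$ and $K_F$ be its pointwise stabilizers in $\Gamma$ and in $\Xi$, and write $V=F\oplus V_F$. Then $K_F$ is a subgroup of $\SL(V_0\cap V_F)=\SL_2(\CC)$. The reflections in $\Xi$ are the nontrivial elements of the groups $K_F$. Finite subgroups of $\SL_2(\CC)$ have trivial Schur multiplier, so we may and will linearize their projective actions.

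\subsection{Bundles.}
We use the conical topology, whose open sets are $\CC^\times$-stable. Quantized sheaves are graded, flat over $\CC[t]$, and $t$-adically complete in each degree. A bar denotes reduction modulo $t$. The symbols $H^i$ and $\Hom$ denote direct sums of homogeneous components. Let $\cW$ be the Moyal quantization of $V_0$, with $[u,v]=t^2\omega(u,v)$. A \emph{bundle} is a locally free right $\cW$-module of finite rank.

Modulo a power of $t$, the products and homomorphisms below are given in local trivializations by differential operators. For an algebra homomorphism that is linear modulo $t$ this is automatic, because the commutator of its $n$-th term with a function is expressed through the earlier terms. Therefore they extend uniquely to \'etale covers and to completions. In particular, if $p\in F$ has stabilizer $\Gamma_F$, we can pull bundles back to
\[
\Omega_p=\Spec(\widehat\cO_{V_0,p})\setminus F,
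\]
where we forget the grading. In the next two lemmas, $Y$ is either $\Omega_p$ or a conical open subset of $V_0$ whose complement has codimension at least 2.

\begin{lemma}\label{lem:poisson}
Let $\cP$ be a $\cW$-bimodule on $Y$ with coherent reduction, on which the two actions agree modulo $t^2$. If $Y=\Omega_p$, assume that $\ov\cP\cong\cO$. Then $\cP$ is freely generated by central sections.
\end{lemma}
\begin{proof}
The commuting operators $\nabla_v=t^{-2}[v,\cdot]$, $v\in V_0$, make $\ov\cP$ a vector bundle with a flat connection. This connection is trivial. In the graded case, $H^0(\ov\cP)$ is a finitely generated graded $\CC[V_0]$-module on which the $\nabla_v$ have degree $-1$, so it is freely generated by flat elements. On $\Omega_p$, the connection form extends to the formal disc, where it is exact.

The Koszul complex of the $\nabla_v$ on $\cP$ is thus filtered by copies of the de Rham complex of $Y$. The latter has $H^0=\CC$ and $H^1=0$, since only a subset of codimension at least 2 has been removed. So flat sections lift from $\ov\cP$ to $\cP$. They commute with $V_0$, and hence with $\cW$.
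\end{proof}

\begin{lemma}\label{lem:morita}
Let $\cE,\cE'$ be bundles on $Y$ with the same reduction. Let $\varphi:\sEnd\,\cE\to\sEnd\,\cE'$ be an algebra isomorphism that is the identity modulo $t$ and is $\cW/t^2$-linear modulo $t^2$. Then $\varphi$ is induced by an isomorphism $\cE\to\cE'$. It is equivariant for any finite group that acts compatibly on these data (and fixes $p$, if $Y=\Omega_p$). In the graded case there is exactly one such isomorphism that is the identity modulo $t$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:poisson} to the sheaf of maps $f:\cE\to\cE'$ with $fa=\varphi(a)f$. A central generator is the required isomorphism. The central sections form a module of rank one over $\CC[t]$ or $\CC[[t]]$, on which the group acts by a character. Modulo $t$ a generator is a nonzero constant, or a function that does not vanish at $p$. So the character is trivial.
\end{proof}

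\subsection{The bundles $\cE_M$.}
Let $\bH_c$ be the microlocalization of $H_{c,t}$, completed along $\cL$ and pulled back to $U$. Let $\bH^0_c$ be the endomorphism sheaf of the right module $\CC\Gamma\otimes_{\uG}(\cW\widehat\otimes\uH_{c,t})$. Modulo $t^2$ these sheaves are tautologically isomorphic. We use the following form of \cite[Theorems 1.2.1 and 2.5.3]{L1}.

\begin{theorem}[Losev]\label{thm:losev}
\begin{enumerate}
\item There are a cover of $U$ by $\Xi$-stable conical affine open sets $U_i$, and graded $\Xi$-equivariant isomorphisms $\Theta_i:\bH_c\to\bH_c^0$ over $U_i$ lifting the tautological one, such that $\Theta_i=\exp(\ad X_{ij})\Theta_j$. The $X_{ij}$ are $\Xi$-invariant, have degree $0$, are central modulo $t^2$, and form a cocycle for the Campbell-Hausdorff product.
\item Let $p\in F$ have stabilizer $\Gamma_F$, and let $A_p$ be the completion at $p$ of the Rees algebra of $H_c(\Gamma_F,V)$. The completion of $H_{c,t}$ at the image of $p$ is isomorphic to $\End_{A_p}(\CC\Gamma\otimes_{\Gamma_F}A_p)$, by a map that is tautological modulo $t^2$.
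\end{enumerate}
\end{theorem}

Put $W_M=\CC\Gamma\otimes_{\uG}M$. The sheaf $\bH_c^0$ acts on $W_M\otimes\cW$, with $V_1$ acting on $M$ by $t$ times its given action. Modulo $t^2$ this gives a \emph{standard} action of $H_{c,t}$. Explicitly, $v\in V$ acts on $\gamma\otimes M\otimes\cW$ by $v_0+tv_1$, where $\gamma^{-1}v=v_0+v_1$ with $v_i\in V_i$. An \emph{$M$-bundle} is a bundle with a left $H_{c,t}$-action, identified modulo $t^2$ with this standard bimodule.

\begin{lemma}\label{lem:EM}
There is an $M$-bundle $\cE_M$ on $U$. Let $Y$ be as above, with $Y\subset U$ in the graded case. Then every $M$-bundle on $Y$ is isomorphic to the pullback of $\cE_M$, equivariantly as in Lemma \ref{lem:morita}.
\end{lemma}
\begin{proof}
\emph{Existence.} Since $V_1$ has no $\uG$-invariants, $X_{ij}$ acts on $W_M\otimes\cW$ as $\beta_{ij}+O(t^2)$, where $\beta$ is a cocycle of functions of degree $0$. We claim that its class in
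\[
H^1(U,\cO)=\bigoplus_F\CC[F]\otimes x^{-1}y^{-1}\CC[x^{-1},y^{-1}]
\]
vanishes. Here $x,y$ are coordinates on $V_0\cap V_F$. A lift of $z\in Z$ acts through $\Theta_i$ as $z+t^2f_i$ modulo $t^3$, and $f_i-f_j=\{\beta_{ij},z\}$. Thus $\{\beta,z\}=0$ in cohomology. The completion of $Z$ at a general point of $F$ contains the linear functions on $F$, so the coefficients of $\beta$ are constants. As $\beta$ has degree $0$, it vanishes.

After composing each $\Theta_i$ with $\exp(\ad h_i)$, for suitable invariant $h_i\in\cW(U_i)$ of degree $0$, we may assume that $\beta_{ij}=0$. The operators $\exp X_{ij}$ now converge on $W_M\otimes\cW$, and they glue these sheaves to $\cE_M$.

\emph{Uniqueness.} Let $\cE$ be an $M$-bundle on $Y$. The ideal $\cI\subset\bH_c$ that corresponds to $(t,V_1)$ acts by operators divisible by $t$, so the action extends to $\bH_c$. Work in a chart $\Theta_i$, and take the summand of $\cE$ that belongs to the trivial coset. It has reduction $M\otimes\cO$, and carries commuting left actions of $\cW$ and $\uH_c$, the latter generated by $t^{-1}V_1$ and $\uG$.

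The connection $\nabla$ on $M\otimes\cO$ commutes with $\End(M)$, so it is scalar. Hence the centralizer of the left $\cW$-action in the endomorphisms of this summand has reduction $\End(M)$. The map from $\uH_c$ to this centralizer is a deformation of $M$, so its kernel is $\Ann M$.

It follows that $\bH_c$ has the same kernel on $\cE$ and on $\cE_M$. Both endomorphism sheaves are generated by $\bH_c$ and $t^{-1}\cI$. This identifies them, and Lemma \ref{lem:morita} applies.
\end{proof}

The construction is $\Xi$-equivariant. If $g\in\widetilde\Xi$ and $\sigma(g):M\to M_1$ is an isomorphism twisted by $g$, then $\gamma\otimes m\mapsto\gamma g^{-1}\otimes\sigma(g)m$ defines an $H_{c,t}$-linear map $\cE_M\to\cE_{M_1}$ covering $g$. In particular, $\Xi_M$ acts projectively on $\cE_M$.

\subsection{From bundles to bimodules.}
A finite dimensional semisimple equivariant bimodule has the form $N=\bigoplus\Hom(M',M)\otimes\xi_{M,M'}$. Put
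\[
\cH(N)=\Big(\bigoplus\sHom(\cE_{M'},\cE_M)\otimes\xi_{M,M'}\Big)^\Xi,\qquad N^\dagger=H^0(\cH(N))/(t-1).
\]
Then $N^\dagger$ is HC. If $N$ is irreducible, then $\cH(N)=\sHom(\cE_{M'},\cE_M\otimes\xi)^G$, where $G=\Xi_M\cap\Xi_{M'}$ and $\xi$ is an irreducible projective representation of $G$.

We call a sheaf $\cH$ of this kind \emph{algebraic} if the cokernel of $H^0(\cH)\to H^0(\ov\cH)$ is supported on $\partial\cL$. This holds as soon as the global sections generate $\cH[t^{-1}]$ over the microlocalization of $H_{c,t}$. Indeed, $H^0(\cH)/t$ embeds in $H^0(\ov\cH)$, so the microlocalization of $H^0(\cH)$ is a $t$-saturated subsheaf of $\cH$. For example, take $N=\bigoplus_{g\in\Xi/\Xi_M}\End(gM)$, which is a quotient of $\uH_c$. We see that
\begin{equation}\label{eq:alg}
\sEnd(\cE_M)^{\Xi_M}\ \text{is algebraic.}
\end{equation}

The next statement is a version of the properties of the restriction functor in \cite[Section 3]{L1}. We prove it in the form that we need.

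\begin{prop}\label{prop:dagger}
The map $N\mapsto N^\dagger$ is a bijection from the irreducible $N$ with $\cH(N)$ algebraic to the irreducible objects of $\HC_\cL(c,c')$.
\end{prop}
\begin{proof}
Let $B$ be HC and supported on $\ov\cL$, and let $\cB$ be the pullback to $U$ of the microlocalization of $B_t$. Consider
\[
\cE_M^\vee\otimes_{\bH_c}\cB\otimes_{\bH_{c'}}\cE_{M'}
\]
modulo $t$-torsion. In a chart, it is obtained from a corner of $\cB$ by tensoring over the slice algebras, and these commute with the operators $t^{-2}[v,\cdot]$, $v\in V_0$. By Lemma \ref{lem:poisson} it has the form $\cW\otimes\xi_{M,M'}$. This defines a semisimple equivariant bimodule $N(B)$, functorial in $B\in\HC_\cL$, and an epimorphism $\cB^\Xi[t^{-1}]\to\cH(N(B))[t^{-1}]$.

If $B\neq0$ in $\HC_\cL$, then $N(B)\ne0$. Indeed, on the formal neighborhood of a point of $U$, the corner of $\cB$ is generated by its sections that commute with $V_0$. They form a nonzero free $\CC[[t]]$-module of finite rank. After inverting $t$ it has an irreducible bimodule quotient, and this is defined over $\CC$.

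So for an irreducible quotient $N$ of $N(B)$, the sheaf $\cH(N)$ is algebraic, and $B\to N^\dagger$ is an epimorphism in $\HC_\cL$. Conversely, let $N$ be irreducible with $\cH(N)$ algebraic. Then $N^\dagger$ microlocalizes to $\cH(N)$, so $N(N^\dagger)=N$. A nonzero quotient $B$ of $N^\dagger$ has $N(B)=N$. Hence it has the same microlocalization after inverting $t$, and $N^\dagger$ is irreducible in $\HC_\cL$.
\end{proof}

\section{Reduction to corank 1}\label{s:red}

For a wall $F$, let $\cE_{M,F}$ be the $M$-bundle on the punctured plane $(V_0\cap V_F)\setminus0$ attached to $H_c(\Gamma_F,V_F)$. Let $G\subset\Xi$, and put $G_F=G\cap K_F$. We say that a projectively $G$-equivariant bundle $\cE$ on $U$ \emph{has slices} $\cE_F$ if the following holds. For every wall $F$ and every $p\in F$ with stabilizer $\Gamma_F$, the bundle $\cE|_{\Omega_p}$ is $G_F$-equivariantly a direct sum of copies of $(\cW_F\boxtimes\cE_F)|_{\Omega_p}$. Here $\cW_F$ is the Moyal quantization of $F$.

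\begin{lemma}\label{lem:slice}
The bundle $\cE_M$ has slices $\cE_{M,F}$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:losev}(2), $\CC\Gamma\otimes_{\Gamma_F}(\cW_F\boxtimes\cE_{M,F})|_{\Omega_p}$ is an $M$-bundle. Apply Lemma \ref{lem:EM}.
\end{proof}

\begin{theorem}\label{thm:red}
Let $G\subset\Xi_M$, let $\xi$ be a projective representation of $G$, and let $\cE'$ be a bundle with slices $\cE'_F$. Assume that the action of $G$ on $\sHom(\cE',\cE_M\otimes\xi)$ is linear. Then $\cH=\sHom(\cE',\cE_M\otimes\xi)^G$ is algebraic if and only if $\sHom(\cE'_F,\cE_{M,F}\otimes\xi)^{G_F}$ is algebraic for every wall $F$.
\end{theorem}
\begin{proof}
Let $I_n\subset H^0(\ov\cH)$ be the image of $H^0(\cH/t^n)$. All homogeneous components are finite dimensional, so $\bigcap I_n$ is the image of $H^0(\cH)$. The $I_n$ are terms of the spectral sequence of the $t$-adic filtration. Left multiplication by lifts of $Z$ makes this spectral sequence $Z$-linear. Its first page commutes with localization and completion of $Z$, and hence so do all pages.

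Define $I_n^F$ in the same way for the slices. The spaces $I_1^F/I^F_n$ are finite dimensional. Their dimensions are bounded exactly when the sheaf on the slice is algebraic.

Let $z$ lie on a leaf of codimension 2 in $\ov\cL$. By Lemma \ref{lem:slice}, the completion of $I_1/I_n$ at $z$ is a direct sum of modules
\begin{equation}\label{eq:product}
\widehat\cO_{F,p}\otimes(I_1^F/I_n^F).
\end{equation}
Here $p\in V_0$ runs over the preimages of $z$ modulo $G$, $F$ is the wall through $p$, and each summand has a fixed positive multiplicity. If $\cH$ is algebraic, then the lengths of $I_1/I_n$ at the generic point of this leaf are bounded. So the slices are algebraic.

Conversely, assume that they are. Let $Y$ be the union of $\cL$ and the leaves of codimension 2 in $\ov\cL$, and let $j:\cL\to Y$ be the inclusion. By \eqref{eq:product}, the sheaves $I_n|_Y$ stabilize to a coherent sheaf $I$. Thus $j_*\cH$ has reduction $I$.

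We have $H^1(Y,I_1)=0$, since $I_1$ is a summand of a free $\CC[V_0]$-module and the preimage of $Y$ in $V_0$ has complement of codimension at least 4. So $H^1(Y,I)$ is a quotient of $H^0(Y,I_1/I)$. By \eqref{eq:product}, the associated points of $I_1/I$ on $Y$ are generic points of leaves. The boundary of a leaf has codimension at least 2 in its closure. Therefore $H^0(Y,I_1/I)$ is finitely generated over $Z$ \cite[5.11.1]{EGA}, and so is $H^1(Y,I)$.

In the spectral sequence of $j_*\cH$ on $Y$, the boundaries in $H^1(Y,I)$ form an ascending chain, which must stabilize. So only finitely many differentials leaving $H^0(Y,I)$ are nonzero. Their targets are supported outside $Y$. Hence the cokernel of $H^0(\cH)\to H^0(Y,I)$ is supported on $\partial\cL$, as is $I_1/H^0(Y,I)$.
\end{proof}

\section{Deformations of a punctured Kleinian cone}\label{s:surf}

Let $K\subset\SL_2(\CC)$ be finite, $S=\CC[x,y]^K$ and $X=(\CC^2\setminus0)/K$. Fix a quantized sheaf of algebras $\cA$ on $X$ with reduction $(\End W_0\otimes\cO)^K$, for some $K$-module $W_0\neq0$.

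In this section a \emph{bundle} is a nonzero right $\cA$-module whose reduction is locally free of finite rank. Bundles are locally projective. By Morita equivalence we regard the reduction as a graded $K$-equivariant vector bundle on $\CC^2\setminus0$. It has the form $W\otimes\cO$ for a graded $K$-module $W$, and we call $\dim W$ the rank. Maps between reductions are understood to be equivariant. Note that $X$ is covered by two conical affine open sets, and that $H^1(X,\cO_X)$ lives in degrees $\le-2$.

Define the \emph{defect}
\[
d(\cE,\cF)=\dim\operatorname{coker}\big(\Hom(\cE,\cF)\to\Hom(\ov\cE,\ov\cF)\big).
\]
We call $\cE$ \emph{algebraic} if $d(\cE,\cE)<\infty$. We write $\cE\sim\cF$ if $\cE\oplus\cF$ is algebraic.

\begin{theorem}\label{thm:surface}
For every algebraic bundle $\cE_0$ there is $\cF\sim\cE_0$ with $\ov\cF=\cO$ and $d(\cF,\cF)=0$.
\end{theorem}

\subsection{The defect.}
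The following lemma shows in particular that $\sim$ is an equivalence relation on algebraic bundles.

\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item The defect $d(\cE,\cF)$ is the dimension of the kernel of $t$ on $H^1(\sHom(\cE,\cF))$. It is finite if and only if a power of $t$ kills the $t$-torsion of this module.
\item If $d(\cE,\cF)$ and $d(\cF,\cG)$ are finite, then so is $d(\cE,\cG)$.
\item If $\cE$ is algebraic and $d(\cE,\cF)<\infty$, then $\cE\sim\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim is the long exact sequence. A section that lifts modulo every power of $t$ lifts, so $\ker t$ meets $\bigcap t^nH^1$ trivially. If $\ker t$ is finite dimensional, it meets some $t^nH^1$ trivially, and $t^n$ kills the torsion. Conversely, suppose that $t^n$ kills the torsion. In large degrees $H^1(\sHom(\cE,\cF)/t^n)=0$, so there $H^1=t^nH^1$ has no torsion.

(2) Compositions of maps of large degree span an $S$-submodule of $\Hom(\ov\cE,\ov\cG)$ whose cokernel is supported at $0$.

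(3) Choose an exact sequence $0\to\cF_1\to\cP\to\cF\to0$, where $\cP$ is a finite sum of shifts of $\cE$. We get an exact sequence
\[
\Hom(\cP,\cE)\to\Hom(\cF_1,\cE)\to H^1(\sHom(\cF,\cE))\to H^1(\sHom(\cP,\cE)).
\]
The algebra $\End(\cE)/t$ contains $S_{\ge n}$ for some $n$. So $\Hom(\cF_1,\cE)$ is a noetherian $\End(\cE)$-module, and its quotients have bounded torsion. The last term has bounded torsion by (1). Hence $d(\cF,\cE)<\infty$, and (2) gives $d(\cF,\cF)<\infty$.
\end{proof}

\subsection{Elementary modifications.}
The argument of this subsection is modelled on Langton's algorithm \cite{La}, with the defect in place of instability. Given an exact sequence of vector bundles $0\to\cK\to\ov\cF\to\cQ\to0$, put $\cF'=\ker(\cF\to\cQ)$. It is a bundle, and there is an exact sequence
\begin{equation}\label{eq:modif}
0\to\cQ(-1)\to\ov{\cF'}\to\cK\to0,\qquad \cQ(-1)=t\cF/t\cF'.
\end{equation}
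For a bundle $\cE$, let $a$ be the codimension of the image of $\Hom(\cE,\cF')$ in $\Hom(\ov\cE,\cK)$. Let $b$ be the codimension of the image of $\Hom(\cE,\cF)$ in $\Hom(\ov\cE,\cQ)$. Filtering by the two exact sequences gives
\begin{equation}\label{eq:ab}
d(\cE,\cF)+e=a+b=d(\cE,\cF')+e'.
\end{equation}
Here $e$ and $e'$ are the finite dimensions of the cokernels of $\Hom(\ov\cE,\ov\cF)\to\Hom(\ov\cE,\cQ)$ and $\Hom(\ov\cE,\ov{\cF'})\to\Hom(\ov\cE,\cK)$.

We first produce a good reference bundle. Take $\cQ=\CC K\otimes\cO$. Choose a surjection $\ov\cP\to\cQ$, where $\cP$ is a sum of bundles $\cE_0(-k)$ with $k\gg0$. Then $\Ext^1(\ov\cP,\cQ(-1))$ vanishes in degree $0$. So does its quotient $\Ext^1(\cK,\cQ(-1))$, and \eqref{eq:modif} splits. By \eqref{eq:ab}, the modification $\cE=\cP'$ is equivalent to $\cE_0$. Its reduction contains every indecomposable vector bundle as a summand, up to shift.

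Fix this $\cE$, and put $m(\cF)=d(\cE,\cF)$. If $\ov\cF=\cK\oplus\cQ$, then $e=0$. Moreover $e'=0$ exactly when \eqref{eq:modif} splits, by the choice of $\cE$. Thus $m(\cF')\le m(\cF)$, with equality exactly when \eqref{eq:modif} splits.

\begin{lemma}\label{lem:dichotomy}
Let $\cF\sim\cE$ and $\ov\cF=\cK\oplus\cQ$, with both summands nonzero. Then at least one of the following holds.
\begin{enumerate}
\item Some bundle of the same rank as $\cF$ has smaller $m$.
\item There is an exact sequence of bundles $0\to\cF_1\to\cF\to\cF_2\to0$ with $\ov\cF_1=\cK$ and $m(\cF_1)+m(\cF_2)\le m(\cF)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (1) fails. Put $\cF^{(0)}=\cF$ and $\cF^{(1)}=\cF'$. Then \eqref{eq:modif} splits, and we can modify again along the quotient $\cQ(-1)$. Continuing, we get bundles $\cF^{(n)}$ with $m(\cF^{(n)})=m(\cF)$ and $\cF^{(n)}/\cF^{(n+1)}\cong\cQ(-n)$. Multiplication by $t$ maps each of these quotients isomorphically to the next. So $\cF_2=\varprojlim\cF/\cF^{(n)}$ is a bundle with reduction $\cQ$. Its kernel $\cF_1$ has reduction $\cK$, and $\cF^{(n)}=\cF_1+t^n\cF$.

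Let $a_n,b_n$ be the numbers in \eqref{eq:ab} at the $n$-th step, so that $a_n+b_n=m(\cF)$. In each degree, the spaces $\Hom(\cE,\cF^{(n)})$ decrease to $\Hom(\cE,\cF_1)$. Hence $a_n=m(\cF_1)$ for large $n$. A map $\cE\to\cF^{(n)}$ induces a map $\cE\to t^n\cF_2$, so $b_n\ge m(\cF_2)$.
\end{proof}

\begin{prop}\label{prop:rigid}
There is $\cT\sim\cE$ with indecomposable reduction and $d(\cT,\cT)=0$.
\end{prop}
\begin{proof}
Use Lemma \ref{lem:dichotomy} and induction, first on the rank and then on $m$. We find that bundles equivalent to $\cE$ with indecomposable reduction exist, and that the infimum of $m/\rk$ over all bundles can be computed on them. Their ranks are bounded, so the infimum is attained by one of them, say $\cT$.

Let $f\in\End(\ov\cT)$ have degree $k$. Apply Lemma \ref{lem:dichotomy} to $\cF=\cT(-k)\oplus\cT$, with $\cK$ the graph of $f$. Alternative (1) contradicts minimality. So $\cK$ lifts to a subbundle of $\cF$, and this is the graph of a lift of $f$.
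\end{proof}

\subsection{Passing to rank one.}
After a shift, $\ov\cT=W\otimes\cO$ with $W$ irreducible and in degree $0$. The algebra $R=\End(\cT)$ is a graded flat deformation of $\Lambda=\End(\ov\cT)$. Let $G=\Hom(\ov\cT,\cO)$, a right $\Lambda$-module. We will deform $G$ to an $R$-module by counting equations.

\begin{lemma}\label{lem:ext}
The space $\Ext^1_\Lambda(G,G)$ is finite dimensional and lives in negative degrees. It has the same dimension as $\Ext^2_\Lambda(G,G)$.
\end{lemma}
\begin{proof}
An extension of reflexive modules that splits on $X$ is split. So $\Ext^1_\Lambda(G,G)$ embeds in $H^1(X,\cO_X)$.

The algebra $\Lambda$ is a symmetric order of dimension 2 with an isolated singularity. For maximal Cohen-Macaulay modules $A,B$, Auslander-Reiten duality \cite{Au} gives $\Ext^1(A,B)\cong\underline\Hom(B,A)^*$, and these spaces are finite dimensional. The indecomposable such modules are indexed by the vertices of the McKay graph. Their stable Hom spaces are $e_j(\Pi/\Pi e_W\Pi)e_k$, where $\Pi$ is the preprojective algebra of the graph \cite{CBH}. Reversal of arrows is an anti-involution of $\Pi$ that fixes the vertices. Hence $\dim\underline\Hom(A,B)=\dim\underline\Hom(B,A)$. If $G_1$ is a syzygy of $G$, we get
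\[
\dim\Ext^2(G,G)=\dim\underline\Hom(G,G_1)=\dim\underline\Hom(G_1,G)=\dim\Ext^1(G,G).\qedhere
\]
\end{proof}

For a commutative algebra $B$ and $\tau\in B$, consider the filtered modules over $(R\otimes B)/(t-\tau)$ with associated graded $G\otimes B$. We take them up to isomorphisms that induce the identity on $G\otimes B$.

\begin{lemma}\label{lem:kuranishi}
This functor is represented by a scheme $\mathcal Y$ over the $\tau$-line. The fiber $\mathcal Y_1$ is finite and nonempty.
\end{lemma}
\begin{proof}
We use the usual Kuranishi construction. Write the action as $u_0+u_1+\cdots$, where $u_n$ is a Hochschild $1$-cochain of degree $-n$. Associativity gives equations
\[
\partial u_n=\Phi_n(\tau,u_1,\dots,u_{n-1}),
\]
and $\Phi_n$ is a cocycle once the earlier equations hold. Since $\End_\Lambda(G)$ vanishes in negative degrees, a unique isomorphism moves all $u_n$ into a fixed complement of the coboundaries. The equations then determine $u_n$ recursively from its component in $\Ext^1$, and leave the condition $[\Phi_n]=0$ in $\Ext^2$.

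So $\mathcal Y\subset\CC\times\Ext^1_\Lambda(G,G)$ is cut out by at most $\dim\Ext^2$ equations, homogeneous for positive weights. By Lemma \ref{lem:ext}, $\dim\mathcal Y\ge1$. It remains to show that the only closed point of $\mathcal Y_0$ is the origin, since then $\mathcal Y$ is finite and surjective over the line.

Let $P$ be a filtered $\Lambda$-module with $\gr P=G$. It is maximal Cohen-Macaulay, and has the same rank as $G$. So it is isomorphic to a graded module $G'=\Hom(\ov\cT,\chi\otimes\cO)$, for a character $\chi$ of $K$. Compare the two good filtrations on $P$. After a shift, the identity map is filtered and induces a nonzero map $G\to G'$. Both modules are torsion-free and generically simple, so this map is injective. Hence the filtrations coincide, and the deformation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
A point of $\mathcal Y_1$ gives a graded $t$-flat $R$-module $P$ with $P/t=G$. Let $\cF$ be the completion of $P\otimes_R\cT$. Then $\ov\cF=\cO$, $\Hom(\cT,\cF)=P$ and $d(\cT,\cF)=0$. In particular $\cF\sim\cT$. We must lift each $f\in S$ of degree $k>0$ to $\End(\cF)$.

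Put $\cR=\sEnd(\cF)$. The degree zero part $\mathcal C$ of $\cR[t^{-1}]/t\cR$ is filtered by the sheaves $t^{-j}(\cO_X)_j$ with $j\ge0$, and these have no $H^1$. So $H^1(\mathcal C)=0$, and $t^{-k}f$ is the leading term of a section of $\mathcal C$. Represent this section by $q_i\in t^{-k}\cR(X_i)$ on an affine cover $X=X_1\cup X_2$. Using $H^1(\mathcal C)=0$ order by order, choose power series
\[
g_i=1+sq_i+\cdots\in\cR[t^{-1}](X_i)_0[[s]]\qquad\text{with}\qquad g_1^{-1}g_2\in1+s\,(t\cR)[[s]].
\]
Let $B_n=\CC[s]/(s^n)$. Let $\cF_n\subset\cF[t^{-1}]\otimes B_n$ be the subsheaf equal to $g_i(\cF\otimes B_n)$ on $X_i$. Its reduction is $\cO\otimes B_n$.

The extension $0\to\cF\to\cF_n\to\cF_{n-1}\to0$ splits after inverting $t$, while $H^1(\sHom(\cT,\cF))$ has no $t$-torsion. So $\Hom(\cT,\cdot)$ is exact on this extension. Therefore $\Hom(\cT,\cF_n)$ has reduction $G\otimes B_n$, and these modules define a $\CC[[s]]$-point of $\mathcal Y_1$.

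As $\mathcal Y_1$ is finite, this point is constant. So there is an isomorphism $\cF\otimes B_2\to\cF_2$ that is the identity modulo $t$. It is also the identity modulo $s$, because $\End(\cF)$ vanishes in negative degrees. It thus has the form $1+sa$, where $a$ is a global section of $\cR[t^{-1}]$ and $a\equiv q_i$ modulo $t\cR$. Then $t^ka$ lifts $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let $\cA$ be the microlocalization of the Rees algebra of $A$. As a module over itself it is an algebraic bundle, and $A$ has finite codimension in $\End(\cA)/(t-1)$. Take $\cF\sim\cA$ as in Theorem \ref{thm:surface}, and put
\[
A_0=\End(\cF)/(t-1),\qquad P=\Hom(\cF,\cA)/(t-1).
\]
Since $d(\cF,\cA)<\infty$, the completion of $\Hom(\cF,\cA)\otimes_{\End(\cF)}\cF$ is $\cA$. So the graded endomorphisms of $\Hom(\cF,\cA)$ are those of $\cA$. Every endomorphism of $P$ is filtered up to a shift, and hence $\End_{A_0}(P)=\End(\cA)/(t-1)$.
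\end{proof}

\section{Kleinian parameters}\label{s:param}

From now on, a $K$-bundle is a $K$-equivariant bundle over $\cW$ on $\CC^2\setminus0$. This is the case $\cA=\cW\#K$ of Section \ref{s:surf}. When several groups are present, we write $d_K$ and $\sim_K$.

\subsection{The dominant parameter.}
A \emph{parameter} is a central element $\kappa=1+\sum_{g\ne1}\kappa(g)g$ of $\CC K$. It defines the algebra $H_\kappa$ with $[x,y]=\kappa$. Lemma \ref{lem:EM}, for the trivial parabolic subgroup, gives a $K$-bundle $\cT_\kappa$ with reduction $\CC K\otimes\cO$ and $\End(\cT_\kappa)=H_{\kappa,t}$. It is characterized by having an action of $H_{\kappa,t}$ that is standard modulo $t^2$.

If $K\neq1$, it is enough to check this modulo $t$. Indeed, the bundle is uniquely trivial modulo $t^2$ for degree reasons. The deviation of $x,y$ from the standard operators is then a $K$-map $\CC^2\to\CC K$, which vanishes because the McKay graph has no loops.

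Let $\chi$ be a character of $K$, and let $K'$ be a normal subgroup with $\kappa\in\CC K'$. Then
\begin{equation}\label{eq:twist}
\cT_\kappa\otimes\chi\cong\cT_{\chi\kappa},\qquad \cT_\kappa|_{K'}\cong(\cT^{K'}_\kappa)^{\oplus|K/K'|},
\end{equation}
where $(\chi\kappa)(g)=\chi(g)\kappa(g)$. For the first formula, apply the map $\gamma\mapsto\chi(\gamma)\gamma$ to $\CC K$. For the second, uniqueness lifts the conjugation action of $K$ to $\cT_\kappa^{K'}$, and then $\CC K\otimes_{K'}\cT_\kappa^{K'}$ has the property that characterizes $\cT_\kappa$.

Let $\CC_+$ consist of the numbers with positive real part, together with $\sqrt{-1}\,\mathbb R_{\ge0}$. We call $\kappa$ \emph{dominant} if it acts on every irreducible representation by an element of $\CC_+$.

\begin{theorem}\label{thm:param}
Every algebraic $K$-bundle $\cE$ is equivalent to $\cT_\kappa$ for exactly one dominant parameter $\kappa=\kappa_K(\cE)$.
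\end{theorem}
\begin{proof}
\emph{Step 1: some parameter exists.} Take $\cF\sim\cE$ as in Theorem \ref{thm:surface}. Suppose first that $K=1$. Lift $x,y$ from $\sEnd(\cF)/t^2=\cW/t^2$ to $\End(\cF)$. The lifts have commutator $t^2$ by degree, so $\cF\cong\cT_1$ and we are done.

Now let $K\neq1$. The algebra $\End(\cF)/(t-1)$ is a filtered quantization of $S$. By \cite{L5}, every such quantization is a spherical subalgebra $eH_\kappa e$. Microlocalize this isomorphism and lift it to $\CC^2\setminus0$. Modulo $t^2$, it differs from the identity by a $K$-invariant vector field of degree $-1$, and there is no such nonzero field. Lemma \ref{lem:morita} gives $\cF\cong e\cT_\kappa$.

\emph{Step 2: it can be made dominant.} Put $\lambda_i=\tr_{W_i}\kappa$, where $W_i$ runs over the irreducible representations. By \cite{CBH}, $H_\kappa$ is Morita equivalent to the deformed preprojective algebra with parameter $\lambda$. So the summands $\cT_i$ of $\cT_\kappa$ form a representation of the homogenized algebra in bundles.

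We apply the reflection functor of \cite{CBH} at a vertex $k$, suppressing shifts. The arrows give maps
\[
\cT_k\xrightarrow{\ \iota\ }\bigoplus_{l\to k}\cT_l\xrightarrow{\ \pi\ }\cT_k,\qquad \pi\iota=t^2\lambda_k .
\]
Replace $\cT_k$ by $\ker\pi$, replace $\iota$ by the inclusion, and replace $\pi$ by $\iota\pi-t^2\lambda_k$. The new maps satisfy the relations for the reflected parameter $s_k\lambda$. Modulo $t$ the displayed sequence is the Koszul complex, which is short exact on $\CC^2\setminus0$. So nothing changes modulo $t$, and the new bundle is $\cT_{s_k\kappa}$. It shares a summand with $\cT_\kappa$, so the two are equivalent.

Since $\sum\lambda_i\dim W_i=|K|$, only finitely many positive real roots $\alpha$ have $\lambda\cdot\alpha\notin\CC_+$. Reflecting at a vertex with $\lambda_k\notin\CC_+$ decreases their number. So we reach a dominant parameter.

\emph{Step 3: a trace identity.} This step is a form of the moment map equation of \cite{BGK}. Let $\cF$ be a bundle with reduction $W\otimes\cO$, where $W$ is in degree $0$. Then $\cF/t^3$ is classified by an element
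\[
\mu_\cF\in H^1(\sEnd\,\ov\cF)^K_{-2}=\End_K(W).
\]
Write $\mu_\kappa$ for $\mu_{\cT_\kappa}$. It commutes with $K\subset\End(\cT_\kappa)$, so it is a central element of $\CC K$.

Assume that $\cF\sim\cT_\kappa$. Put $\cH=\sHom(\cF,\cT_\kappa)^K$ and $C_n=H^1(\cH)_n$. The groups $H^0(\ov\cH)$ and $H^1(\ov\cH)$ vanish in degree $-1$, so $t:C_{-2}\to C_{-1}$ is bijective. Thus $B_1=xt^{-1}$ and $B_2=yt^{-1}$ act on $C_{-1}$. Let $i:H^0(\ov\cH)_0\to C_{-1}$ be the connecting map.

Let $b=ta\in C_{-1}$, with $a$ a \v Cech cocycle. Write
\[
xa=ta_1+\delta u_1,\qquad ya=ta_2+\delta u_2 .
\]
Then $j(b)=x\ov u_2-y\ov u_1$ is a global section of $\ov\cH$. It is the image of $\ov a$ under the Koszul isomorphism $H^1(\ov\cH)_{-2}\to H^0(\ov\cH)_0$. We compute
\[
t(xa_2-ya_1)=t^2\kappa a-\delta(xu_2-yu_1),
\]
which says that $[B_1,B_2]=\kappa-ij$.

All these operators preserve the torsion subspace $C\subset C_{-1}$. It is finite dimensional by Lemma \ref{lem:defect}, and it contains the image of $i$. So $\tr_C\kappa=\tr(ji)$. The map $ji$ is the obstruction to lifting modulo $t^3$. On $H^0(\ov\cH)_0=\Hom_K(W,\CC K)$ it equals $f\mapsto\varepsilon(\mu_\kappa f-f\mu_\cF)$, for a universal constant $\varepsilon\ne0$. Therefore
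\begin{equation}\label{eq:trace}
\tr_C\kappa=\varepsilon\,(\tr_W\mu_\kappa-\tr_W\mu_\cF).
\end{equation}

\emph{Step 4: uniqueness.} Let $\cT_\kappa\sim\cT_{\kappa'}$, with both parameters dominant. Apply \eqref{eq:trace} to the summand of $\cT_{\kappa'}$ that belongs to an irreducible $W$. We get $\varepsilon\tr_W(\mu_\kappa-\mu_{\kappa'})\in\CC_+$. By symmetry, the opposite number is in $\CC_+$ too. Hence $\mu_\kappa=\mu_{\kappa'}$, and the two bundles agree modulo $t^3$. This identification matches $x$, $y$ and $K$, which are determined by their reductions modulo $t^2$. The relation $[x,y]=t^2\kappa$ now gives $\kappa=\kappa'$.
\end{proof}

\subsection{Change of group.}
Let $K'\subset K$, and let $\cE,\cF$ be $K$-bundles. By averaging, $d_{K'}(\cE,\cF)<\infty$ implies $d_K(\cE,\cF)<\infty$. In the other direction,
\begin{equation}\label{eq:down}
\text{if $\cE\sim_K\cF$ and $\cE$ is $K'$-algebraic, then $\cE\sim_{K'}\cF$.}
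\end{equation}
To see this, compose $K$-maps $\cE\to\cF$ with $K'$-endomorphisms of $\cE$ and use Lemma \ref{lem:defect}(3).

Let $\cE$ be $K$-algebraic. The representations $\xi$ with $d_K(\cE,\cE\otimes\xi)<\infty$ are closed under sums and summands. They are also closed under tensor products, by multiplication of sections. So they are the representations of $K/K_\cE$, for a normal subgroup $K_\cE$. Taking $\xi=\CC[K/K']$, we see that $\cE$ is $K'$-algebraic if and only if $K'\supset K_\cE$.

\begin{lemma}\label{lem:normal}
We have $\kappa_K(\cE)=\kappa_{K_\cE}(\cE)$.
\end{lemma}
\begin{proof}
Let $\nu=\kappa_{K_\cE}(\cE)$. By uniqueness it is invariant under conjugation by $K$. So it is a parameter for $K$, and it is dominant because its eigenvalues do not change. By \eqref{eq:twist}, $\cE$ and $\cT^K_\nu$ are equivalent for $K_\cE$, and hence for $K$.
\end{proof}

\begin{prop}\label{prop:criterion}
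Let $K_1,K_2\subset\SL_2(\CC)$ be finite, with intersection $K_0$. Let $\cE_i$ be an algebraic $K_i$-bundle with dominant parameter $\kappa_i$, and let $\xi\ne0$ be a representation of $K_0$. Then $d_{K_0}(\cE_2,\cE_1\otimes\xi)<\infty$ if and only if $\kappa_1,\kappa_2\in\CC K_0$ and
\[
\kappa_1(g)\,\xi(g)=\kappa_2(g)\,\mathrm{id}_\xi\qquad\text{for all }g\in K_0 .
\]
\end{prop}
\begin{proof}
Assume the stated condition, and let $K'$ be generated by the common support of $\kappa_1$ and $\kappa_2$. It is normal in $K_1$ and $K_2$. It acts on $\xi$ by a character $\chi$, and $\kappa_2=\chi\kappa_1$. By \eqref{eq:twist} and \eqref{eq:down}, $\cE_i\sim_{K'}\cT^{K'}_{\kappa_i}$. So $\cE_1\otimes\xi\sim_{K'}\cE_2$, and we average over $K_0$.

Conversely, assume that the defect is finite. It equals $d_{K_2}(\cE_2,\Ind_{K_0}^{K_2}(\cE_1\otimes\xi))$. By Lemma \ref{lem:defect}(3) for $K_2$, the defect in the opposite direction is finite as well. By Lemma \ref{lem:defect}(2),
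\[
\cE_2\sim_{K_0}\cE_1\otimes\xi\qquad\text{and}\qquad\cE_1\sim_{K_0}\cE_2\otimes\xi^*.
\]
So both groups $K_{\cE_i}$ lie in $K_0$.

Since $\cE_1\otimes\xi$ is $K_0$-algebraic, the group $K'=K_{\cE_1}$ acts trivially on $\End\xi$. So it acts on $\xi$ by a character $\chi$. By \eqref{eq:down}, $\cE_2\sim_{K'}\cE_1\otimes\chi$, and hence $K_{\cE_2}\subset K'$. By symmetry $K_{\cE_2}=K'$. Twisting by $\chi$ preserves dominance, so Lemma \ref{lem:normal} and \eqref{eq:twist} give $\kappa_1,\kappa_2\in\CC K'$ and $\kappa_2=\chi\kappa_1$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Relative parameters.}\label{ss:relative}
Let $g\in\widetilde\Xi$ act on $V_0$ as a reflection with wall $F$. If $g$ does not fix $M$, we set the $M$-component of $k_c(g)$ equal to zero.

Otherwise, let $K=K_F\cap\Xi_M$. Choose a linear action $\sigma$ on $M$ of the preimage of $K$ in $\widetilde\Xi$, compatible with $\uH_c$ and extending the action of $\uG$. It makes $\cE_{M,F}$ a $K$-bundle. This bundle is algebraic, by \eqref{eq:alg} applied to $H_c(\Gamma_F,V_F)$. Let $\kappa_M=\kappa_K(\cE_{M,F})$, and define the $M$-component of $k_c(g)$ to be
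\[
\kappa_M(g)\,\sigma(g)^{-1}\in\End(M).
\]
Changing $\sigma$ by a character $\chi$ replaces $\kappa_M$ by $\chi\kappa_M$, by \eqref{eq:twist}. So the definition does not depend on $\sigma$. By the uniqueness in Lemma \ref{lem:EM} and Theorem \ref{thm:param}, $k_c$ is equivariant under $\widetilde\Xi$.

\subsection{Classification.}
\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $N$ be irreducible, with a component $\Hom(M',M)\otimes\xi$, and let $G=\Xi_M\cap\Xi_{M'}$. By Proposition \ref{prop:dagger}, we must decide when $\cH(N)$ is algebraic. By Theorem \ref{thm:red}, this happens exactly when
\[
d_{G_F}(\cE_{M',F},\cE_{M,F}\otimes\xi)<\infty\qquad\text{for every wall }F.
\]
By Proposition \ref{prop:criterion}, this means that for every $F$ the parameters $\kappa_M,\kappa_{M'}$ are supported on $G_F$, and that $\kappa_M(g)\xi(g)=\kappa_{M'}(g)$ for $g\in G_F$.

We compare this with \eqref{eq:main} for $n=f\otimes w$ in the chosen component. If $g$ fixes both $M$ and $M'$, then $g.n=\sigma(g)f\sigma'(g)^{-1}\otimes\xi(g)w$. The two sides of \eqref{eq:main} are then
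\[
f\sigma'(g)^{-1}\otimes\kappa_M(g)\xi(g)w\qquad\text{and}\qquad f\sigma'(g)^{-1}\otimes\kappa_{M'}(g)w .
\]
If $g$ fixes only $M$, then the right side is zero and \eqref{eq:main} says that $\kappa_M(g)=0$. If $g$ fixes only $M'$, it says that $\kappa_{M'}(g)=0$. If $g$ fixes neither, both sides vanish. So the two conditions agree.
\end{proof}

\subsection{Primitive quotients.}
\begin{proof}[Proof of Theorem \ref{thm:main2}]
Put $G=\Xi_M$. The action $\sigma$ makes $\cE_M$ equivariant under $G$, and $\kappa$ is a class function on the reflections of $G$. Let $\cT$ be the bundle attached to $H^{rel}$ and the trivial parabolic subgroup, restricted to $U$. Its invariant endomorphisms form the Rees algebra of $H^{rel}$.

By the proof of Lemma \ref{lem:slice}, $\cT$ has slices $\cT_{\kappa_M}$. These are equivalent to the $\cE_{M,F}$, by the definition of $\kappa_M$. So $\cH=\sHom(\cT,\cE_M)^G$ is algebraic, by Theorem \ref{thm:red}. Put $P=H^0(\cH)/(t-1)$. Its associated graded is a submodule of $H^0(\ov\cH)$, so $P$ is finitely generated and torsion-free over $H^{rel}$.

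Since $\cH$ is algebraic, it is the microlocalization of the Rees module of $P$. As in the proof of Theorem \ref{thm:main3}, it follows that
\[
\End_{H^{rel}}(P)=H^0(\sEnd(\cE_M)^G)/(t-1)=N^\dagger,\qquad N=\bigoplus_{g\in\Xi/G}\End(gM).
\]
The ideal of $\uH_c$ attached to $J$ in \cite[Theorem 1.3.1]{L1} is the kernel of $\uH_c\to N$. So the map $H_c/J\to N^\dagger$ has kernel and cokernel supported on $\partial\cL$. The kernel is zero because $H_c/J$ is prime. This proves (1).

Let $I$ and $I'$ be the left and right annihilators of the cokernel in $H_c/J$. They are nonzero, and $N^\dagger I'IN^\dagger$ is a nonzero ideal of $N^\dagger$ contained in $H_c/J$. Prime Goldie rings with a common nonzero ideal have the same quotient ring. The quotient ring of $\End_{H^{rel}}(P)$ is $\End_D(Pe\otimes D)$, where $e\in\CC G$ is the averaging idempotent. Finally, the rank of $Pe$ over $eH^{rel}e$ is the rank of $\cE_M$, which is $|\Gamma/\uG|\dim M$. This proves (2).
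\end{proof}

\end{document}
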